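\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}{Claim}
\newtheorem{case}{Case}
\newcommand{\h}{\mathcal H}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\renewcommand{\P}{\mathcal P}

\title{Partitioning $k$-uniform hypergraphs with given independence number into loose cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the following conjecture of Gy\'arf\'as and S\'ark\"ozy for all $k$ above an absolute constant. The vertex set of every $k$-uniform hypergraph with independence number $\alpha$ can be partitioned into at most $\alpha$ loose cycles, where vertices and subsets of edges count as cycles. For the remaining values of $k$, the conjecture holds up to an absolute constant factor.

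In addition, for every $k\geq 3$, all but at most $60k^3\alpha^2$ vertices can be covered with at most $\lfloor\alpha/(k-1)\rfloor$ disjoint loose cycles, and this number of cycles is optimal.
\end{abstract}

\section{Introduction}

One of the oldest results on cycle partitions is P\'osa's theorem~\cite{Pos63}: the vertex set of any graph $G$ splits into at most $\alpha(G)$ cycles, edges and vertices. For the proof, one closes a maximal path at the furthest neighbour of its last vertex. Deleting the resulting cycle lowers the independence number.

We study the same problem in a $k$-uniform hypergraph $\h$, where $k\geq 3$ throughout. A vertex set is {\em independent} if it contains no edge, and $\alpha(\h)$ is the largest size of such a set. A {\em loose path} is a sequence of edges in which consecutive edges share exactly one vertex and all other pairs are disjoint. A {\em loose cycle} is a cyclic sequence of at least three edges with the same property, and with no vertex in three edges.\footnote{Loose cycles are also known as {\em linear cycles} or {\em $1$-cycles}.} A {\em piece} is a loose cycle, a non-empty subset of an edge, or a single vertex. Let $\pi(\h)$ be the least number of pieces whose vertex sets partition $V(\h)$. In 2014, Gy\'arf\'as and S\'ark\"ozy proposed the following extension of P\'osa's theorem.

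\begin{conjecture}[Gy\'arf\'as and S\'ark\"ozy~\cite{GS14}]\label{conj}
Every $k$-uniform hypergraph $\h$ satisfies $\pi(\h)\leq\alpha(\h)$.
\end{conjecture}

P\'osa's argument breaks down here because the closing edge may meet an edge of the path in several vertices. Gy\'arf\'as and S\'ark\"ozy~\cite{GS14} proved the conjecture for a weaker notion of cycle, and their results also bound $\pi(\h)$ by a function of $k$ and $\alpha(\h)$. For $k=3$, Gy\'arf\'as, Gy\H{o}ri and Simonovits~\cite{GGS16} verified the conjecture for hypergraphs without loose cycles. Also for $k=3$, Ergemlidze, Gy\H{o}ri and Methuku~\cite{EGM18} found a cover with $\alpha(\h)$ pieces that are edge-disjoint but may share vertices. To our knowledge, there was no $k\geq 3$ for which $\pi(\h)$ was known to be at most linear in $\alpha(\h)$.

We prove Conjecture~\ref{conj} for all but finitely many $k$, with no restriction on the order or the independence number of $\h$.

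\begin{thm}\label{thm:main}
There are absolute constants $k_0$ and $C$ such that the following holds for every $k$-uniform hypergraph $\h$.
\begin{enumerate}[(a)]
\item If $k\geq k_0$, then $\pi(\h)\leq\alpha(\h)$.
\item For every $k\geq 3$, we have $\pi(\h)\leq \big(1+C\frac{\log k}{k}\big)\alpha(\h)$.
\end{enumerate}
\end{thm}

Our constants are very large. For $3\leq k<k_0$ we only obtain the conjecture up to a constant factor, and the exact statement remains open.

The main step is an almost-partition with far fewer cycles.

\begin{thm}\label{thm:almost}
Let $k\geq 3$, let $\h$ be a $k$-uniform hypergraph with independence number $\alpha$, and let $q=\lfloor\alpha/(k-1)\rfloor$.
\begin{enumerate}[(a)]
\item For every $0<\varepsilon\leq 1$, there are at most $q+\varepsilon\alpha/k$ vertex-disjoint loose cycles that miss at most $30k^4\alpha/\varepsilon$ vertices.
\item There are at most $q$ vertex-disjoint loose cycles that miss at most $60k^3\alpha^2$ vertices.
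\end{enumerate}
\end{thm}

The number $q$ in (b) cannot be lowered. To see this, take $q$ disjoint large complete $k$-uniform hypergraphs and $\alpha-q(k-1)$ isolated vertices.

Our approach shares some features with the work of Bustamante and Stein~\cite{BS17} on Lehel's problem for $\ell$-cycles. They start from an extremal path, give up a bounded number of vertices to serve as spare material, and close paths with pairs of connecting edges. A failure to connect is used as structural information, and the bounded remainder is covered separately. In their setting every $k$-set is an edge of some colour, so the spare vertices can be arbitrary. Here they cannot, and we obtain them by cutting short subpaths off the path itself. We close a cycle only when many of these subpaths are available as connectors, and then, as P\'osa does, we close it as far back as possible. The connectors that were not needed eventually yield a large independent set.

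Apart from K\H{o}nig's theorem on bipartite graphs, the proofs are self-contained.

\section{Finding one long cycle}

For $U\subseteq V(\h)$, write $\alpha(U)$ for the independence number of the induced hypergraph $\h[U]$. The {\em length} of a loose path or cycle is its number of edges. We call a vertex set $Z$ {\em scattered} if no edge contains two of its vertices. For a scattered set $Z$ and a set $U$ disjoint from it, let
$$\gamma(U,Z):=\alpha(U\cup Z)-|Z|.$$
Thus $\gamma(U,\emptyset)=\alpha(U)$, and for all $U'\subseteq U$ and $Y\subseteq Z$,
\begin{equation}\label{eq:mono}
\gamma(U',Z\setminus Y)\leq\gamma(U,Z)+|Y|.
\end{equation}

We begin with paths. For $Z=\emptyset$, the proof of the next lemma is the greedy colouring argument used by Loh~\cite{Loh09} and Pluh\'ar~\cite{Plu09}.

\begin{lem}\label{lem:path}
Let $m\geq 1$, let $Z$ be scattered and let $U$ be disjoint from $Z$. Assume that $Z=\emptyset$ or $k\geq 2m+2$. If $\h[U\cup Z]$ has no loose path of length $m$, then $|U|\leq 2m\gamma(U,Z)$.
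\end{lem}

\begin{proof}
We distribute the vertices of $U$, one at a time, into classes $I_0,\dots,I_{m-1}$. Each $v\in I_j$ receives a loose path $P_v$ of length $j$ inside $\{v\}\cup I_0\cup\dots\cup I_{j-1}\cup Z$, with $v$ in the last edge only. For $j=0$, this path is just the vertex $v$.

Say that a new vertex $v$ {\em passes} $I_j$ if there are an edge $e$ and a vertex $u\in e\cap I_j$ such that $v\in e\subseteq \{v\}\cup I_j\cup Z$ and $P_u$ avoids $e\cap Z$. In that case, $P_u$ followed by $e$ is a loose path of length $j+1$. In particular, $v$ does not pass $I_{m-1}$. Put $v$ into the first class $I_j$ it does not pass. If $j\geq 1$, then $v$ passes $I_{j-1}$, and this provides $P_v$.

Let $Y_j$ be the set of vertices of $Z$ that lie on at least $k-2$ of the paths $P_u$ with $u\in I_j$. Each such path has at most $m$ vertices in $Z$, so our assumption gives $|Y_j|\leq|I_j|/2$.

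Suppose $I_j\cup(Z\setminus Y_j)$ contains an edge $e$, and let $v$ be the vertex of $e\cap I_j$ that was placed last. There are at least $k-2$ other vertices $u\in e\cap I_j$. As $e$ has at most one vertex in $Z$ and none in $Y_j$, one of their paths $P_u$ avoids $e\cap Z$. So $v$ passes $I_j$, a contradiction. Hence $I_j\cup(Z\setminus Y_j)$ is independent, and $|I_j|\leq2\gamma(U,Z)$ for each $j$.
\end{proof}

To get from paths to cycles, we pack paths into random vertex sets that overlap only slightly. It is essential that the constant below does not depend on $k$.

\begin{lem}\label{lem:cycle}
There is an absolute constant $c\geq 1$ with the following property. Let $r\geq 1$ be an integer, let $Z$ be scattered and let $U\neq\emptyset$ be disjoint from $Z$. Assume that $Z=\emptyset$ or $k\geq cr^2$. If $|U|\geq cr\gamma(U,Z)$, then $\h[U\cup Z]$ has a loose cycle of length at least $r$.
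\end{lem}

\begin{proof}
Set
$$n=|U|,\quad \Delta=12001,\quad m=24000r,\quad T=20m\Delta,\quad \delta=\frac{12}{km}.$$
Independently for each $v\in U$, give $v$ a uniformly random pair of distinct colours from $[\Delta]$ with probability $\delta$, and a single uniformly random colour otherwise. Vertices with two colours are called {\em double}. Let $U_i$ be the set of vertices that have colour $i$.

For each $i$, choose families $\F_i^1,\dots,\F_i^T$ in turn, by a fixed rule that depends only on the set $U_i$. Each of them is a maximal family of disjoint loose paths of length $m$ in $\h[U_i\cup Z]$, subject to avoiding the vertices of $Z$ used by the earlier families for colour $i$. Let $\F_i$ be one of these $T$ families, with its index chosen uniformly and independently of everything else.

Each of our paths has at most $m$ vertices in $Z$, and more than $m(k-2)\geq km/3$ vertices in $U$. So the $T$ families for colour $i$ together use at most $\min\{|Z|,3Tn/k\}$ vertices of $Z$. By Lemma~\ref{lem:path} and~\eqref{eq:mono}, the number of vertices of $U_i$ not covered by $\F_i$ is at most
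\begin{equation}\label{eq:uncovered}
2m\Big(\gamma(U,Z)+\min\Big\{|Z|,\frac{3Tn}{k}\Big\}\Big)\leq\frac{n}{10\Delta},
\end{equation}
provided $c$ is large enough. Also, since $\sum_i|U_i|\leq 2n$,
\begin{equation}\label{eq:fewpaths}
\sum_i|\F_i|<\frac{6n}{km}=\frac{\delta n}{2}.
\end{equation}

Call a path $P\in\F_i$ {\em bad} if
\begin{enumerate}[(i)]
\item two double vertices of $P$ have the same pair of colours; or
\item two double vertices of $P$ lie on a subpath of length at most $r$; or
\item $P$ shares a vertex of $Z$ with a path in some $\F_j$, $j\neq i$.
\end{enumerate}
Otherwise $P$ is {\em good}.

Condition on $U_i$ and $\F_i$. The vertices of $U_i$ are then double independently, each with probability $\delta'=2\delta/(1+\delta)\leq2\delta$, and their second colours are independent and uniform. Note that $km\delta'\leq 24$. Fix $P\in\F_i$ and $v\in V(P)\cap U$, and condition also on $v$ being double. Counting separately the pairs of vertices that do and do not contain $v$, we see that (i) has probability at most
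$$\frac{km\delta'+(km\delta')^2}{\Delta-1}\leq\frac1{20}.$$
The subpaths of length at most $r$ through any given vertex cover at most $2rk$ vertices, so (ii) has probability at most
$$2rk\delta'(1+km\delta')\leq\frac{1200r}{m}=\frac1{20}.$$
Even after revealing all colours, each vertex of $Z$ is used by $\F_j$ with probability at most $1/T$, for every $j\neq i$. Thus (iii) has probability at most $m\Delta/T=1/20$.

The expected number of double vertices is $\delta n$, and each has two colours. By~\eqref{eq:uncovered} and the three estimates above, the expected number of double vertices lying on two good paths is at least
$$\delta n-\Delta\cdot2\delta\cdot\frac n{10\Delta}-\frac3{20}\cdot2\delta n=\frac{\delta n}2.$$
Fix an outcome with at least this many, and let $G$ be the intersection graph of the good paths. By (i) and (iii), two good paths share at most one vertex, and no vertex lies on three. Hence, by~\eqref{eq:fewpaths}, the graph $G$ has more edges than vertices.

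Take a shortest cycle $P_1\dots P_h$ of $G$. It is induced. Let $x_j$ be the common vertex of $P_j$ and $P_{j+1}$, with indices modulo $h$, and let $Q_j$ be a shortest subpath of $P_j$ containing $x_{j-1}$ and $x_j$. By (ii), $Q_j$ has more than $r$ edges. By minimality, $x_{j-1}$ lies only in one end edge of $Q_j$, and $x_j$ only in the other. So $Q_1,\dots,Q_h$ form the desired loose cycle.
\end{proof}

\section{Proof of Theorem~\ref{thm:almost}}

Part (b) is trivial if $\h$ has no edges. Otherwise $\alpha\geq k-1$, and (b) follows from (a) with $\varepsilon=k/(2\alpha)$. So we only prove (a). Set
$$K:=2k+\lceil4k^2/\varepsilon\rceil\leq 5k^2/\varepsilon.$$

A {\em block} is a loose path of length $k^2$ with some {\em marked} vertices. When a block is created, each of its edges contains exactly one marked vertex, and this vertex lies in no other edge of the block. We run a process that maintains the following pairwise vertex-disjoint objects:
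\begin{itemize}
\item a set $R$ of vertices that have not been touched yet;
\item a loose path $\P$, running from {\em bottom} to {\em top}, which contains some vertex-disjoint {\em active} blocks as subpaths;
\item a list of {\em stored} blocks, ordered by the time they were stored;
\item a family $\C$ of loose cycles.
\end{itemize}
Marked vertices of active blocks lie in only one edge of $\P$. Some pairs of stored blocks will be declared to be {\em in conflict}. Vertices that belong to none of these objects are never used again. Initially $R=V(\h)$, and everything else is empty.

\smallskip

Let $v$ be a vertex that has just been removed from $R$, and that either forms all of $\P$ or lies only in its top edge. To {\em grow $\P$ from $v$}, we repeat the following as long as possible. Append an edge $e$ with $v\in e\subseteq R\cup\{v\}$, remove its vertices from $R$, and replace $v$ with another vertex of $e$. We call the final vertex $v$ a {\em leaf}.

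We then split the appended edges into consecutive {\em groups} of $k^2+1$ edges, with at most $k^2$ edges left over at the top. The lowest $k^2$ edges of each group become a new active block. In each of these edges we mark a vertex that lies in no other edge of $\P$, which is possible as $k\geq 3$.

The leaves form an independent set. Indeed, an edge consisting of leaves would have allowed us to continue growing from the earliest of them. Therefore,
\begin{equation}\label{eq:growth}
\text{$\P$ is grown at most $\alpha$ times.}
\end{equation}

Let $X$ be either $R$ or the set of marked vertices of an active block $B$. An edge $e$ is a {\em link} to $R$, or to $B$, respectively, if
\begin{itemize}
\item $e$ meets $X$;
\item $e\setminus X$ is a non-empty set of marked vertices of stored blocks; and
\item no two stored blocks met by $e$ are in conflict.
\end{itemize}
The {\em head} of a link is the most recently stored block that it meets. Finally, to {\em cut back} $\P$ means to keep only its initial part ending with the highest active block, or nothing if there is no active block.

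\smallskip

We now describe a round of the process. If there is no active block and $R=\emptyset$, we stop. If there is no active block and $R\neq\emptyset$, we replace $\P$ with a single vertex taken out of $R$, and grow $\P$ from it. Otherwise, let $B$ be the highest active block, and let $\N$ be the set of heads of links to $B$.

\begin{case}\label{case:store}
$|\N|<K$.
\end{case}
The block $B$ ceases to be active and is stored. We put it in conflict with all members of $\N$, and cut back $\P$.

\smallskip

For the other two cases, assume that $|\N|\geq K$. For each $D\in\N$, fix a link $f_D$ to $B$ with head $D$. We shall see in Claim~\ref{cla:trim} that $D$ still has all its $k^2$ marks. The edge $f_D$ contains between $1$ and $k-1$ of the marked vertices of $D$, and these divide the other marked vertices into at most $k$ runs along $D$. Let $D^*$ be a largest run, so that $|D^*|\geq k-1$.

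Let $g$ be a link to $R$ or to an active block below $B$. We say that $g$ {\em fits} if its head $D$ belongs to $\N$, if $g\cap V(D)\subseteq D^*$, and if $D$ is the only stored block met by both $g$ and $f_D$.

Suppose $g$ fits. Then $g\cap f_D=\emptyset$. Let $x\in f_D$ be a marked vertex of $D$ next to the run $D^*$, and let $y$ be the vertex of $g\cap D^*$ closest to $x$ along $D$. The subpath $Q$ of $D$ from the edge containing $x$ to the edge containing $y$ meets $f_D$ only in $x$, and $g$ only in $y$. Hence
\begin{equation}\label{eq:connector}
\text{$f_D\,Q\,g$ is a loose path.}
\end{equation}
We write $e_D$ for the lowest edge of $B$ that meets $f_D$.

\begin{case}\label{case:extend}
$|\N|\geq K$, and some link $g$ to $R$ fits.
\end{case}
Let $D$ be the head of $g$. Replace $\P$ with its initial part up to $e_D$, followed by the path~\eqref{eq:connector}. This is a loose path. The block $B$ ceases to be active, and all stored blocks met by $f_D\cup g$ are deleted from the list. Remove the vertices of $g\cap R$ from $R$, and grow $\P$ from one of them.

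\begin{case}\label{case:close}
$|\N|\geq K$, and no link to $R$ fits.
\end{case}
Suppose first that some active block below $B$ has a link that fits. Let $B'$ be the lowest such block, let $g$ be such a link to $B'$, and let $D$ be its head. Let $e'$ be the highest edge of $B'$ that meets $g$. The part of $\P$ from $e'$ to $e_D$ meets each of $g$ and $f_D$ in a single marked vertex, so together with~\eqref{eq:connector} it forms a loose cycle. Add this cycle to $\C$. All blocks from $B'$ to $B$, inclusive, cease to be active, and all stored blocks met by $f_D\cup g$ are deleted from the list.

If there is no such block $B'$, then $B$ ceases to be active and no cycle is added.

In either event, we cut back $\P$ and {\em trim} every $D\in\N$ that is still stored. That is, we unmark all vertices of $D$ outside $D^*$, and we put $D$ in conflict with all other stored blocks met by $f_D$.

\smallskip

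Each round decreases $|R|$, or keeps $R$ and decreases the number of active blocks, so the process ends. Note that existing blocks never gain marks, conflicts are never withdrawn, and $R$ only shrinks. The proof of our first claim refers only to earlier rounds, so it also shows that each round is well defined.

\begin{cla}\label{cla:trim}
A trimmed block does not belong to $\N$ in any later round.
\end{cla}

\begin{proof}
Suppose $D$ was trimmed in round $\tau$, and later is the head of a link $g$ to an active block $B_1$. The other stored blocks met by $g$ precede $D$ in the list, so they were all stored at the start of round $\tau$. At that time, they were pairwise not in conflict with each other or with $D$, and the vertices of $g$ in these blocks and in $D$ were marked. Since $g$ is a link after the trimming, we also know that $g\cap V(D)\subseteq D^*$, and that $D$ is the only stored block met by both $g$ and $f_D$.

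If $B_1$ was created after round $\tau$, then its vertices were in $R$ during that round. So $g$ was a link to $R$ that fitted, and Case~\ref{case:close} did not apply, a contradiction. Otherwise, $B_1$ was an active block below the highest one in round $\tau$, and $g$ was a link to $B_1$ that fitted. By the choice of $B'$, the block $B_1$ then ceased to be active, again a contradiction.
\end{proof}

Next, we use the independence number to bound the length of the list.

\begin{cla}\label{cla:list}
At the end of the process, at most $(K+k)q$ blocks are stored.
\end{cla}

\begin{proof}
A block is put in conflict with at most $K-1$ earlier blocks when it is stored. It is trimmed at most once, by Claim~\ref{cla:trim}. This adds at most $k-2$ conflicts, again with earlier blocks, by the definition of the head. So greedy colouring splits the final list into at most $K+k$ classes without conflicts.

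Take one class, and choose $k-1$ marked vertices from each of its blocks. Suppose the chosen vertices contain an edge $e$. Then $e$ meets at least two blocks. Let $B$ be the last of them in the list. In the round in which $B$ was stored, $e$ was a link to $B$. Thus $B$ was put in conflict with the head of $e$, which is impossible. So the chosen set is independent, and the class has at most $q$ blocks.
\end{proof}

Let $t$ be the number of rounds in Case~\ref{case:close}, and let $s$ be the number of blocks that are ever stored. In Case~\ref{case:close}, each member of $\N$ is trimmed or deleted, so by Claim~\ref{cla:trim} the sets $\N$ of these rounds are disjoint. By~\eqref{eq:growth}, Case~\ref{case:extend} occurs at most $\alpha$ times. A round in either of these two cases deletes at most $2k$ stored blocks. With Claim~\ref{cla:list}, we obtain
\begin{equation}\label{eq:count}
Kt\leq s\leq(K+k)q+2k(t+\alpha).
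\end{equation}
Since $q\leq\alpha/2$, it follows that
$$|\C|\leq t\leq q+\frac{3kq+2k\alpha}{K-2k}\leq q+\frac{\varepsilon\alpha}k.$$
In particular $t\leq\alpha$, and so~\eqref{eq:count} gives $s\leq13k\alpha/\varepsilon$.

It remains to count the vertices missed by $\C$. Consider a group whose block never plays the role of $B$ or $B'$. This block can only cease to be active by lying strictly between $B'$ and $B$ in Case~\ref{case:close}. Up to then, the whole group stays on $\P$, and so it becomes part of a cycle of $\C$. The number of other groups is at most $s+\alpha+2t$, and each has at most $k(k^2+1)$ vertices. Moreover, in each round in which $\P$ is grown, at most $k(k^2+1)$ vertices leave $R$ without joining a group. By~\eqref{eq:growth}, the number of missed vertices is therefore at most
$$k(k^2+1)(s+2\alpha+2t)\leq 2k^3\cdot\frac{15k\alpha}\varepsilon=\frac{30k^4\alpha}\varepsilon,$$
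which proves Theorem~\ref{thm:almost}.

\section{Proof of Theorem~\ref{thm:main}}

We first combine the previous two sections, so that the bound on the number of missed vertices no longer involves $k$.

\begin{lem}\label{lem:combined}
There is an absolute constant $c'$ such that for every $W\subseteq V(\h)$, there are at most $c'\frac{\log k}k\alpha(W)$ vertex-disjoint loose cycles in $\h[W]$ that miss at most $c'\alpha(W)$ vertices of $W$.
\end{lem}

\begin{proof}
Write $a=\alpha(W)$. We may assume that $W$ contains an edge, so $a\geq k-1$. Theorem~\ref{thm:almost}~(a), with $\varepsilon=1$, gives at most $3a/k$ cycles that miss at most $30k^4a$ vertices of $W$.

Let $c$ be as in Lemma~\ref{lem:cycle}. While the set $U$ of uncovered vertices has size at least $ca$, apply that lemma with $Z=\emptyset$ and $r=\lfloor|U|/(ca)\rfloor$. We obtain a further cycle, with at least
$$r(k-1)\geq\frac{k}{3ca}|U|$$
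vertices. Hence after at most $1+\frac{3ca}k\ln(30k^4)$ steps, fewer than $ca$ vertices remain. As $1\leq2a/k$, the lemma follows.
\end{proof}

Part (b) of the theorem is now immediate. Apply Lemma~\ref{lem:combined} to $V(\h)$, and take a maximal family of disjoint edges among the missed vertices. This family has at most $c'\alpha(\h)/k$ edges. The remaining vertices are independent, and we use each of them as a piece.

\smallskip

For part (a), let $k$ be large and write $\alpha=\alpha(\h)$. Let $Z$ be a scattered set of maximum size, and set $b:=\alpha-|Z|\geq0$. Choose a maximal family $\C_0$ of disjoint loose cycles, each containing at least four vertices of $Z$. If these cycles cover $p$ vertices of $Z$ in total, then
\begin{equation}\label{eq:first}
|\C_0|\leq p/4.
\end{equation}
Let $Z'$ and $W$ be the sets of vertices not covered by $\C_0$ inside and outside $Z$, respectively. Note that $\alpha-|Z'|=b+p$.

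\begin{cla}\label{cla:W}
We have $\alpha(W)\leq8c(b+p)$.
\end{cla}

\begin{proof}
Otherwise, there is an independent set $U\subseteq W$ with $|U|>8c(b+p)\geq8c\gamma(U,Z')$. As we may assume that $k\geq64c$, Lemma~\ref{lem:cycle} gives a loose cycle of length at least $8$ in $\h[U\cup Z']$. Since $U$ is independent, every edge of this cycle meets $Z'$. A vertex lies in at most two of its edges, so the cycle has at least four vertices in $Z'$. This contradicts the maximality of $\C_0$.
\end{proof}

Apply Lemma~\ref{lem:combined} to $W$. From the vertices of $W$ missed by the resulting cycles, remove disjoint $(k-1)$-subsets of edges of $\h$ for as long as possible, and let $J$ be the set that remains. By Claim~\ref{cla:W}, we have partitioned $W\setminus J$ into at most
\begin{equation}\label{eq:second}
8cc'\Big(\frac{\log k}k+\frac1{k-1}\Big)(b+p)\leq\frac{b+p}4
\end{equation}
pieces, where the inequality holds for all $k\geq k_0$ if $k_0$ is large enough.

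Every edge of $\h$ has at most $k-2$ vertices in $J$ and at most one in $Z$. So $J\cup Z$ is independent, which means that
\begin{equation}\label{eq:J}
|J|\leq b.
\end{equation}

We still have to partition $J\cup Z'$. Let $G$ be the graph on $V(\h)$ in which two vertices are adjacent if they lie in a common edge of $\h$. The edges and vertices of $G$ are pieces, and the independent sets of $G$ are exactly the scattered sets. Take a maximal matching in $G[J]$, and let $J'$ be the set of vertices of $J$ that it misses. Then $J'$ is scattered. Hence $G[J'\cup Z']$ is bipartite, and its independence number is at most $|Z|$, by the choice of $Z$.

By K\H{o}nig's theorem, the vertex set of a bipartite graph can be partitioned into as many edges and single vertices as its independence number. So $J'\cup Z'$ has a partition into at most $|Z|$ pieces. It also has one into $|Z|-p+|J'|$ single vertices. The better of the two uses at most $|Z|+(|J'|-p)/2$ pieces. Adding the $(|J|-|J'|)/2$ matching edges and using~\eqref{eq:J}, we partition $J\cup Z'$ into at most
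\begin{equation}\label{eq:third}
|Z|+\frac{b-p}2
\end{equation}
pieces. Summing~\eqref{eq:first},~\eqref{eq:second} and~\eqref{eq:third}, we arrive at
$$\pi(\h)\leq\frac p4+\frac{b+p}4+|Z|+\frac{b-p}2=|Z|+\frac{3b}4\leq\alpha,$$
and Theorem~\ref{thm:main} is proved.

\begin{thebibliography}{EGM18}

\bibitem[BS17]{BS17}
S.~Bustamante and M.~Stein.
\newblock Partitioning 2-coloured complete $k$-uniform hypergraphs into monochromatic $\ell$-cycles.
\newblock arXiv:1711.04748, 2017.

\bibitem[EGM18]{EGM18}
B.~Ergemlidze, E.~Gy\H{o}ri and A.~Methuku.
\newblock A note on the linear cycle cover conjecture of Gy\'arf\'as and S\'ark\"ozy.
\newblock {\em Electron. J. Combin.}, 25(2), 2018. arXiv:1609.04761.

\bibitem[GGS16]{GGS16}
A.~Gy\'arf\'as, E.~Gy\H{o}ri and M.~Simonovits.
\newblock On 3-uniform hypergraphs without linear cycles.
\newblock {\em J. Comb.}, 7:205--216, 2016. arXiv:1412.7205.

\bibitem[GS14]{GS14}
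A.~Gy\'arf\'as and G.~N. S\'ark\"ozy.
\newblock Monochromatic loose-cycle partitions in hypergraphs.
\newblock {\em Electron. J. Combin.}, 21(2):P2.36, 2014.

\bibitem[Loh09]{Loh09}
P.-S. Loh.
\newblock A note on embedding hypertrees.
\newblock {\em Electron. J. Combin.}, 16(1):N18, 2009.

\bibitem[Plu09]{Plu09}
A.~Pluh\'ar.
\newblock Greedy colorings of uniform hypergraphs.
\newblock {\em Random Structures Algorithms}, 35:216--221, 2009.

\bibitem[P\'os63]{Pos63}
L.~P\'osa.
\newblock On the circuits of finite graphs.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:355--361, 1963.

\end{thebibliography}

\end{document}
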